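\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\overline D}
\newcommand{\Res}{\mathop{\rm Res}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\rem}[1]{\medskip\noindent\underline{Remark #1.}}
\newcommand{\pf}{\smallskip\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}
\begin{document}
\title{Quantum design for non-Hermitian, non-diagonalizable Hamiltonians:
arbitrary Jordan structure and resolution of identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which spectra and Jordan cells can belong to a one-dimensional Hamiltonian with a smooth complex potential and compact resolvent. There is no restriction. Every discrete subset of the complex plane occurs, with a cell of any prescribed size at each point, and the potential can be fixed beforehand on any bounded interval. If the data are invariant under complex conjugation, the Hamiltonian can be made PT-symmetric. On the half-line the norming constants are arbitrary as well, and they do not determine the potential. We then characterize the Jordan structures that are compatible with a resolution of identity in the sense of distributions. They are exactly those for which the square roots of the levels, counted with multiplicity, have infinite Beurling--Malliavin radius of completeness.
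\end{abstract}

\section{Introduction}

Complex potentials are used to describe open systems and underlie PT-symmetric Quantum Mechanics \cite{BB}. A Hamiltonian with such a potential need not be diagonalizable. When its spectrum is discrete, each level $\lambda_n$ carries a Jordan cell of some size $p_n$, spanned by an eigenfunction and its associated functions.

Andrianov, Cannata and Sokolov \cite{ACS} raised the problem of quantum design for these systems: to construct a potential whose Jordan cells are chosen in advance. Their Index Theorem, proved in \cite{Sok}, gives the balance of cells for two supersymmetric partners. A supersymmetric transformation, however, changes only finitely many levels. Moreover, in \cite{ACS} the regularity of the partner potential and the existence of a complete biorthogonal system are hypotheses. Two basic questions thus remain. Which data $(\lambda_n,p_n)$ belong to some Hamiltonian? Which of them belong to a Hamiltonian whose eigenfunctions and associated functions give a resolution of identity? We answer both.

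Several partial results are known. On a bounded interval eigenvalues of arbitrary multiplicity occur \cite{Tk}, but the spectrum must follow the Weyl asymptotics. Marchenko's generalized spectral functions \cite{Mar} cover complex potentials on the half-line, but they are subject to a solvability condition and do not control the operator at infinity. The complex Airy operator on the line has empty spectrum \cite{Her}. B\"ogli \cite{Bog} and Cuenin \cite{Cue} constructed decaying potentials with infinitely many eigenvalues near prescribed points, without fixing the rest of the spectrum or the cells. Completeness theorems have been proved under conditions on the growth and the argument of the potential \cite{AH,Tum}, and uniqueness of the potential for a given Weyl function under conditions on its range \cite{BPW}.

Sec.~2 contains the definitions. In Sec.~3 we construct the main tool, a smooth layer which acts as an essentially arbitrary energy-dependent boundary condition. Its essential property is a resolvent bound that does not depend on the complexity of that condition. In Sec.~4 this bound allows us to join infinitely many layers. Sec.~5 gives the Design Theorem, according to which every Jordan structure occurs, together with its PT-symmetric version. In Sec.~6 we prove the necessary and sufficient condition for a resolution of identity. Examples are given in Sec.~7, and the limits of the results are discussed in the Conclusions.

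Some ingredients are borrowed. We rewrite the Schr\"odinger equation as the equation of a string \cite{KK}. Real canonical systems were approximated by Schr\"odinger operators in \cite{Hur}. Producing a prescribed average by a fast loop is the basic device of convex integration \cite{Gro}. A link between inverse spectral problems and complete exponential systems was established, for real potentials on an interval, by Horv\'ath \cite{Hor}.

\section{Jordan structures and biorthogonal expansions}

Let $h=-\partial^2+V(x)$, where $V$ is smooth and complex. We consider $h$ on $\R$, or on $[0,\infty)$ with the Dirichlet condition at $0$. Let $H$ be the maximal operator generated by $h$ in $L^2$. The superscript $t$ denotes transposition with respect to the bilinear form $\int uv\,dx$.

\head{Definition 1.} The Hamiltonian $h$ has {\it discrete spectrum} if $H$ has compact resolvent and is the closure of its restriction to smooth functions of bounded support.

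\medskip
In this case $H^t=H$. Each eigenvalue carries one Jordan cell: if all solutions of $hy=\lambda y$ were square integrable for one $\lambda$, then by variation of constants this would hold for every $\lambda$. The Riesz projector $\Pi_n$ of the level $\lambda_n$ has the kernel $\sum_{i<p_n}\psi_{n,i}(x)\psi_{n,p_n-1-i}(x')$, where $\psi_{n,i}$ are the eigenfunction and associated functions normalized as in \cite[Sec.~2]{ACS}.

\head{Definition 2.} A {\it Jordan structure} is a set of distinct points $\lambda_n\in\C$ with no finite accumulation point, together with integers $p_n\ge1$. The set may be infinite, finite or empty. We put
$$P_R(\lambda)=\prod_{|\lambda_n|<R}(\lambda-\lambda_n)^{p_n}.$$

\head{Definition 3.} A Hamiltonian on $\R$ with discrete spectrum has a {\it resolution of identity} if
\begin{equation}\label{res}
\delta(x-x')=\sum_n\sum_{i=0}^{p_n-1}\psi_{n,i}(x)\psi_{n,p_n-1-i}(x')
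\end{equation}
in the following sense. There are finite sets $\Lambda_1\subset\Lambda_2\subset\dots$ exhausting the spectrum such that, for every $\varphi\in C_c^\infty(\R)$, the sums $\sum_{\lambda_n\in\Lambda_k}\Pi_n\varphi$ converge to $\varphi$ as distributions.

\medskip
We recall some facts about a compact interval $I=[a,b]$ (see \cite{Mar,Nai}). Put $W(y_1,y_2)=y_1y_2'-y_1'y_2$, $x_<=\min(x,x')$ and $x_>=\max(x,x')$. Let $H_I$ be the Dirichlet operator on $I$. If the solutions $\psi_-$ and $\psi_+$ of $hy=\lambda y$ satisfy the left and the right boundary condition, the Green function is
\begin{equation}\label{green}
G_I(x,x';\lambda)=-\psi_-(x_<)\psi_+(x_>)/w,\qquad w=W(\psi_-,\psi_+).
\end{equation}
When $\psi_\pm$ are holomorphic in $\lambda$ and never vanish identically, the zeros of $w$ are the eigenvalues, and their orders are the algebraic multiplicities. Let $c,s$ be the solutions with $c(a)=s'(a)=1$ and $c'(a)=s(a)=0$. They are entire in $\lambda$ and are $O(\exp((b-a)|{\rm Im}\sqrt\lambda|))$. In terms of the Weyl function $m(\lambda)$,
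\begin{equation}\label{weyl}
G_I=s(x_<)\,\big(c(x_>)+m\,s(x_>)\big).
\end{equation}
Finally, $G_I\to0$ uniformly on $I^2$ as $\lambda\to\pm i\infty$.

Formula (\ref{weyl}) holds on the half-line too. There the principal part $\mu_n$ of $m$ at $\lambda_n$ is a polynomial of degree $p_n$ in $(\lambda-\lambda_n)^{-1}$ without constant term. We call any such polynomial a {\it norming datum}. For $p_n=1$ one has $\mu_n=1/(\alpha_n(\lambda_n-\lambda))$, where $\alpha_n=\int_0^\infty s(x,\lambda_n)^2dx$ is the usual norming constant.

We write $\D_R=\{|\lambda|\le R\}$, and ``holomorphic on $\D_R$'' means holomorphic in a neighbourhood of it. We use the following form of Runge's theorem.

\medskip\noindent
(R) {\it Let $g_0$ be holomorphic on $\D_R$. Prescribe finite jets at finitely many points of $\C$, those in $\D_R$ being jets of $g_0$. Then there are polynomials with these jets that are arbitrarily close to $g_0$ on $\D_R$.}

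\medskip
To see this, subtract the interpolation polynomial from $g_0$, divide by the polynomial vanishing to the required orders, and approximate the quotient by its Taylor sums.

\section{Layers simulating energy-dependent boundary conditions}

Let $V\in C^\infty[a,b]$ and $\kappa\in\C$. For a solution $y$ put
\begin{equation}\label{AB}
A_y=y(b),\qquad B_y=y'(b)-\kappa y(b).
\end{equation}
Then $W(y_1,y_2)=A_{y_1}B_{y_2}-B_{y_1}A_{y_2}$. Let $\phi$ and $\chi$ be the zero-energy solutions with $(A,B)=(1,0)$ and $(A,B)=(0,1)$ respectively.

\head{Lemma 1:} \underline{on simulation of boundary conditions.} {\it There is an absolute constant $C$ with the following property. Let $0<R<R'$ and $\delta,\eta>0$. Let $f$ be holomorphic on $\D_{R'}$, with $f(0)=0$ and $|f|<\delta$ on $\D_R$. Let $Q$ be a polynomial whose zeros lie in $0<|\lambda|<R'$. Then $V$ has a smooth extension to an interval $[a,b']$, $b'\ge b+1$, such that:

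1) for $\lambda\in\D_{R'}$, a solution of $hy=\lambda y$ vanishes at $b'$ if and only if
$$A_y+\hat f(\lambda)B_y=0,$$
where $\hat f$ is holomorphic on $\D_{R'}$, $\hat f(0)=0$, $|\hat f-f|<\eta$ on $\D_{R'}$, and $\hat f-f$ is divisible by $Q$;

2) on the layer $[b,b']$,
$$|\chi|\le3\delta|\phi|,\qquad \|\chi\|^2\le C\delta/R,\qquad \|\phi\|^2\ge 1/(C\delta R),$$
and the operator in $L^2(b,b')$ with the kernel $|\phi(x_<)\chi(x_>)|$ has norm at most $C/R$.}

\pf By (R) we may assume that $f$ is a polynomial. Let $\tau$ run over a small closed ball centred at $0$ in the space of polynomials of degree less than $\deg Q$, and put $f_\tau=f+\lambda\tau(\lambda)$. We choose the ball so that $|f_\tau|<\delta$ on $\D_R$ and $|f_\tau-f|<\eta/2$ on $\D_{R'}$. We construct a layer for each $\tau$ and select $\tau$ at the end.

\smallskip
{\it Step 1. Potentials from plane curves.} Continue $V$ smoothly a little beyond $b$. Near $b$ the function $z=\chi/\phi$ satisfies $z(b)=0$ and $z'=\phi^{-2}$. Conversely, let $z:[b,b']\to\C$ be any smooth function with this germ at $b$, with $z'\ne0$ everywhere, and with $z(b')=0$. The formulas
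$$\phi=(z')^{-1/2},\qquad \chi=z\phi,\qquad V=\phi''/\phi$$
then extend $V$ and its two solutions smoothly to $[a,b']$.

If $hy=\lambda y$, then $y=A\phi+B\chi$ with $A=W(y,\chi)$ and $B=W(\phi,y)$. At $x=b$ these are the numbers (\ref{AB}). Differentiation gives
\begin{equation}\label{string}
\frac{d}{dx}\binom AB=\lambda\,\phi^2\begin{pmatrix}z&z^2\\-1&-z\end{pmatrix}\binom AB .
\end{equation}
Let $T(\lambda)$ be the transfer matrix of (\ref{string}) from $b$ to $b'$. Since $z(b')=0$, the condition $y(b')=0$ reads $T_{11}A_y+T_{12}B_y=0$. Thus $\hat f=T_{12}/T_{11}$ provided $T_{11}\ne0$, and $\hat f(0)=0$.

\smallskip
{\it Step 2. A triangular model.} Write $f_\tau=\lambda\sum_pf_p\lambda^p$, so that $|f_p|\le\delta R^{-p-1}$. Divide the indices into the blocks $J_j=\{p:2^j\le p+1<2^{j+1}\}$. Fix $j_0\ge0$ so that the blocks with $j\le j_0$ contain all indices that occur, for every $\tau$. Put
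$$\rho_j=\frac{2^{j+1}}R,\qquad F_j(\beta)=\frac1{2\pi i}\sum_{p\in J_j}\frac{p!\,f_p}{\beta^{p+1}}.$$
By Cauchy's formula,
$$\oint_{|\beta|=\rho_j}F_j(\beta)e^{\lambda\beta}d\beta=\sum_{p\in J_j}f_p\lambda^p .$$
For $p\in J_j$ we have $p!\le((p+1)/2)^p\le 2^{-p}2^{(j+1)p}$. Hence on the circle $|\beta|=\rho_j$
\begin{equation}\label{Fj}
|F_j|\le\frac{\delta}{2\pi}\,2^{-j-1}\sum_{p\ge2^j-1}2^{-p}\le\frac\delta\pi\,2^{-2^j}.
\end{equation}

Consider the path which goes from $0$ to $\rho_0$, once around the circle of radius $\rho_0$, then along the real axis to $\rho_1$, once around the next circle, and so on through the circle of radius $\rho_{j_0}$. Parametrize it by $\beta(t)$, $0\le t\le L$. We require that each piece take a time equal to its length, that $|\dot\beta|\le2$, and that $\dot\beta$ vanish to infinite order at the junctions. Put $q=F_j(\beta)\dot\beta$ on the $j$-th circle and $q=0$ on the segments. Then $\beta$ and $q$ are smooth, $L\ge2/R$, and $q=0$ near $t=0$.

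On the $j$-th circle $t\le(1+4\pi)\rho_j<28\cdot2^j/R$. Since $(\ln2)/28>1/50$, the bound (\ref{Fj}) gives
\begin{equation}\label{zeta}
|q(t)|\le\zeta(t):=\delta e^{-Rt/50},\qquad 0\le t\le L .
\end{equation}
The transfer matrix $T^0$ of the system
\begin{equation}\label{model}
\frac{d}{dt}\binom AB=\lambda\begin{pmatrix}-\dot\beta/2&q\\0&\dot\beta/2\end{pmatrix}\binom AB
\end{equation}
satisfies
$$T^0_{11}=e^{-\lambda\beta(L)/2},\qquad \frac{T^0_{12}}{T^0_{11}}=\lambda\int_0^Lq\,e^{\lambda\beta}dt=f_\tau(\lambda).$$

\smallskip
{\it Step 3. A loop.} Let $\gamma_0(\theta)=e^{i\theta}+\frac12e^{-4i\theta}$ and $\gamma=\gamma_0-\frac32$. Then $\gamma(0)=0$, $|\gamma|\le3$ and $1\le|\gamma'|\le3$. Direct multiplication gives
\begin{align*}
i\,\overline{\gamma'}&=e^{-i\theta}-2e^{4i\theta},\\
i\gamma_0\overline{\gamma'}&=-2e^{5i\theta}+\tfrac12e^{-5i\theta},\\
i\gamma_0^2\overline{\gamma'}&=-e^{i\theta}+\tfrac12e^{-4i\theta}-2e^{6i\theta}+\tfrac14e^{-9i\theta}.
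\end{align*}
These functions have mean zero. No nontrivial complex linear combination of them has zero real part, as one sees from the frequencies $9$, $5$ and $4$ in turn. Both facts remain true with $\gamma$ in place of $\gamma_0$.

Denote the mean over $\theta$ by $\langle\cdot\rangle$. It follows that the real-linear map
$$\nu\mapsto\big(\langle\nu\overline{\gamma'}\rangle,\ \langle\nu\gamma\overline{\gamma'}\rangle,\ \langle\nu\gamma^2\overline{\gamma'}\rangle\big)$$
takes real trigonometric polynomials onto $\C^3$ and annihilates constants. Apply a fixed real-linear right inverse to the vector $(0,-\dot\beta/2,q/\zeta)$, and add a large absolute constant. By (\ref{zeta}) we obtain a smooth function $\nu(t,\theta)$, bounded between $1$ and an absolute constant, such that
\begin{equation}\label{means}
\langle\nu\overline{\gamma'}\rangle=0,\qquad\langle\nu\gamma\overline{\gamma'}\rangle=-\dot\beta/2,\qquad\langle\nu\gamma^2\overline{\gamma'}\rangle=q/\zeta .
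\end{equation}
It depends continuously on $\tau$, and near $t=0$ it does not depend on $\tau$.

\smallskip
{\it Step 4. The layer.} Let $N$ be a large multiple of $2\pi/L$. Define the main part of the curve $z(x)$ parametrically, for $0\le t\le L$, by
$$z=\zeta(t)\gamma(Nt),\qquad \frac{dx}{dt}=\sqrt{N\nu(t,Nt)}\;|\gamma'(Nt)| .$$
It begins and ends at $z=0$, and it occupies an $x$-interval of length at least $L\sqrt N$. Since $\dot z=N\zeta\,(\gamma'(Nt)+O(1/N))\neq0$,
\begin{equation}\label{mass}
\phi^2dx=\frac{\dot x^2}{\dot z}\,dt=\frac{\nu\,\overline{\gamma'}}{\zeta}\,\big(1+O(1/N)\big)\,dt .
\end{equation}

Before the main part we insert a closed immersed arc in the disc $|z|\le\delta$, which joins the germ at $b$ smoothly to the initial germ of the main part. The arc does not depend on $\tau$. By traversing it quickly outside very small neighbourhoods of its ends, we make its contribution to $\int|\phi|^2dx=\int dx/|z'|$ smaller than $1/N$. Its transfer matrix is then $1+O(1/N)$ for bounded $\lambda$.

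On the main part, the coefficient matrix of (\ref{string}) in the variable $t$ is
$$\lambda\,\nu\,\overline{\gamma'}\begin{pmatrix}\gamma&\zeta\gamma^2\\-1/\zeta&-\gamma\end{pmatrix}\bigg|_{\theta=Nt}+O(1/N).$$
By (\ref{means}), its mean over $\theta$ is the matrix of (\ref{model}). So the coefficients are uniformly bounded, and their primitives converge uniformly to those of (\ref{model}). Integration by parts and Gronwall's inequality give $T\to T^0$ as $N\to\infty$, uniformly in $\tau$ and locally uniformly in $\lambda$. In particular $\hat f\to f_\tau$ on $\D_{R'}$.

\smallskip
{\it Step 5. Choice of $\tau$, and the estimates.} Let $r_N(\tau)$ be the remainder of $(\hat f-f_\tau)/\lambda$ modulo $Q$. It is continuous in $\tau$ and tends to zero uniformly. For large $N$, Brouwer's theorem gives a solution of $\tau=-r_N(\tau)$. For this $\tau$ the difference $\hat f-f$ is divisible by $Q$. This proves 1).

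We have $|z|\le3\delta$ on the whole layer and $|z|\le3\zeta$ on the main part. By (\ref{mass}), on the main part $|\phi|^2dx$ is comparable with $dt/\zeta$, with absolute constants. Its contribution to $\|\chi\|^2$ is therefore at most a constant times $\int\zeta\,dt\le50\delta/R$. Its contribution to $\|\phi\|^2$ is at least a constant times $L/\delta\ge2/(\delta R)$. After the unitary change of variable from $x$ to $t$, the kernel in 2) is at most a constant times
$$\sqrt{\zeta(t_>)/\zeta(t_<)}=e^{-R|t-t'|/100},$$
and this kernel defines an operator of norm at most $200/R$. The inserted arc adds at most $\delta^2/N$ to $\|\chi\|^2$, and it adds to the kernel a term of Hilbert--Schmidt norm at most $\sqrt{2/N}\,\|\chi\|$. For large $N$ this proves 2). \eop

By reflection, Lemma 1 also provides layers at the left end of an interval.

\section{Hamiltonians made of infinitely many layers}

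Operators on an interval are extended by zero to the whole axis. Fix two independent zero-energy solutions $u_1,u_2$, which are continued along with the potential.

\head{Lemma 2.} {\it Suppose that $0$ is not an eigenvalue of $H_I$. Fix $R$ and the constants $\kappa$ at the two ends. If $\delta$ is sufficiently small, then every interval $I'$ obtained by attaching layers of Lemma 1 at one or both ends satisfies
\begin{equation}\label{step}
\|H_{I'}^{-1}-H_I^{-1}\|\le(2C+1)/R ,
\end{equation}
and $\int(|u_1|^2+|u_2|^2)\,dx\ge1$ over each attached layer.}

\pf Let $y_-$ and $y_+$ be the zero-energy solutions that vanish at $a$ and at $b$ respectively, with unit derivative. Since $\hat f(0)=0$, they also vanish at the ends of $I'$. So at $\lambda=0$ both Green functions are given by (\ref{green}) with $\psi_\pm=y_\pm$, and they coincide on $I^2$.

On the right layer $y_+=\chi$ and $y_-=(A+Bz)\phi$. Here $A=W(y_-,y_+)\ne0$ and $B$ do not depend on the layer. If $3\delta|B|\le|A|$, the Green function on the square of this layer is bounded by $2|\phi(x_<)\chi(x_>)|$. The left layer is treated in the same way. These two blocks act in orthogonal subspaces, so together they have norm at most $2C/R$.

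The remaining blocks have rank one. Each contains the factor $y_+$ restricted to the right layer, or $y_-$ restricted to the left one, and its other factor is bounded in $L^2$. Their norms are therefore $O(\sqrt\delta)$. This proves (\ref{step}).

At least one $u_i$ has $A\ne0$. For small $\delta$ it satisfies $|u_i|\ge|A\phi|/2$ on the layer, and the last assertion follows from the lower bound for $\|\phi\|$. \eop

From now on a Jordan structure with all $\lambda_n\ne0$ is fixed.

\head{Definition 4.} A {\it stage} is a triple $(I,V,R)$ such that no $\lambda_n$ lies on the circle $|\lambda|=R$, and the eigenvalues of $H_I$ in $\D_R$ are exactly the points $\lambda_n\in\D_R$, with algebraic multiplicities $p_n$.

\head{Lemma 3:} \underline{on passage to the limit.} {\it Let $(I_k,V,R_k)$ be stages with $R_{k+1}\ge2R_k$. Suppose that $I_{k+1}$ is obtained from $I_k$ by attaching layers at both ends (on the half-line, at the right end only), with $R=R_k$ and with $\delta$ as in Lemma 2. Then $h$ has discrete spectrum with the given Jordan structure. Off the spectrum, the resolvents of $H_{I_k}$ converge to that of $H$ in norm, locally uniformly in $\lambda$.}

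\pf The intervals exhaust the line or the half-line. By (\ref{step}), the operators $K_k=H_{I_k}^{-1}$ converge in norm to a compact operator $K=K^t$. For a smooth $\varphi$ of bounded support (vanishing at $0$ in the half-line case) we have $K_kh\varphi=\varphi$ for large $k$. Hence $Kh\varphi=\varphi$, and transposition gives $HK=1$.

Suppose that $Hu=0$ with $u\neq0$. By Lemma 2, at each infinite end the square integrable zero-energy solutions form a space of dimension at most one. So for $\varphi\in C_c^\infty$ the function $v=K\varphi$ is proportional to $u$ near each infinite end. Green's formula gives $\int\varphi u=\int(hv)u=0$ for every $\varphi$, a contradiction. Thus $H=K^{-1}$. In particular $H^t=H$, and since $H^t$ is the minimal operator, $h$ satisfies Definition 1.

Under norm convergence of compact operators, the nonzero eigenvalues converge together with their total algebraic multiplicities. The nonzero eigenvalues of $K$ are therefore exactly the numbers $1/\lambda_n$, with multiplicities $p_n$. The last assertion follows from the formula $(H_{I_k}-\lambda)^{-1}=K_k(1-\lambda K_k)^{-1}$. \eop

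\section{Design of Jordan cells}

A stage remains a stage when $R$ is slightly increased. We may therefore assume that the circle $|\lambda|=R$ avoids the zeros of the functions by which we divide below. By the maximum principle, a holomorphic quotient is then small on $\D_R$ as soon as its numerator is small on that circle.

\head{Lemma 4:} \underline{on one step of design.} {\it Let $(I,V,R)$ be a stage, and let $R'>R$, with no $\lambda_n$ on the circle $|\lambda|=R'$. For $|\lambda_n|<R$ let $\mu_n$ be the principal part of the Weyl function of $H_I$. For $R<|\lambda_n|<R'$ let $\mu_n$ be an arbitrary norming datum. Then one can attach layers as in Lemma 2, at the right end or at both ends, so that:

1) $(I',V,R')$ is a stage;

2) at each $\lambda_n\in\D_{R'}$ and for $x,x'\in I$, the function $G_{I'}(x,x';\lambda)$ has the same principal part as $\mu_n(\lambda)s(x,\lambda)s(x',\lambda)$.}

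\smallskip
Here $s$ refers to the old interval $I$. In particular, the principal parts at the old levels do not change on $I^2$.

\pf Write $A=A_s$ and $B=B_s$. These are entire functions of $\lambda$ without common zeros. Choose $\kappa$ so that $B\ne0$ at $0$ and at every $\lambda_n$; this excludes only countably many values. At the left end take $\kappa=0$. Then fix $\delta$ by Lemma 2.

Consider first the boundary condition $A_y+fB_y=0$ at $b$. Since $A_cB-B_cA=1$, the corresponding Wronskian and Weyl function are
\begin{equation}\label{mf}
w=A+fB,\qquad m_f=-\frac{A_c+fB_c}{w}=-\frac{B_c}{B}-\frac1{Bw}.
\end{equation}
We look for $w$ in the form $w=P_{R'}e^{g}$ with a polynomial $g$. By the definition of a stage, $g_0=\log(A/P_{R'})$ is holomorphic on $\D_R$. We impose three groups of conditions on the jets of $g$.

(a) At the zeros of $\lambda P_RB$ in $\D_R$, the function $g$ agrees with $g_0$ to the order of the zero.

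(b) At the zeros of $B$ in $\D_{R'}\setminus\D_R$, it agrees to the order of the zero with a local branch of $\log(A/P_{R'})$. Neither $A$ nor $P_{R'}$ vanishes there.

(c) At each new level, $e^{-g}\equiv-BP_{R'}\mu_n$ modulo $(\lambda-\lambda_n)^{p_n}$. The right side is holomorphic and nonzero at $\lambda_n$, so this is a condition on the jet of $g$.

By (R) there is such a $g$, arbitrarily close to $g_0$ on $\D_R$. Put $f=(w-A)/B$. By (a) and (b), $f$ is holomorphic on $\D_{R'}$ and divisible by $\lambda P_R^2$. If $g$ is close enough to $g_0$, then $|f|<\delta$ on $\D_R$. By (c) and (\ref{mf}), the principal part of $m_f$ at each new level is $\mu_n$. At the old levels it is unchanged, because $m_f-m_0=f/(Aw)$ is holomorphic there.

Now apply Lemma 1 with $Q=P_{R'}^2$, to $f$ at the right end and, if required, to the zero function at the left end. On $I$, the solutions $\psi_\pm$ for the interval $I'$ can be normalized so that they differ from those of the problem just considered by $O(\eta)$, and by multiples of $P_{R'}^2$. The same then holds for their Wronskian. It is thus divisible by $P_{R'}$, and for small $\eta$ Rouch\'e's theorem shows that it has no further zeros in $\D_{R'}$. This proves 1). Congruence modulo $P_{R'}^2$ preserves the principal parts of (\ref{green}), which proves 2). \eop

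\head{Design Theorem 1:} \underline{on realization of Jordan structures.} {\it Let $(\lambda_n,p_n)$ be any Jordan structure, and let $V_0$ be any smooth complex function on a compact interval $I_0$. Then:

1) $V_0$ extends to a smooth potential on $\R$ such that $h$ has discrete spectrum, its eigenvalues are exactly the $\lambda_n$, and its Jordan cells have the sizes $p_n$;

2) if $I_0=[0,b]$ and $\mu_n$ are arbitrary norming data, then $V_0$ extends to a smooth potential on $[0,\infty)$ such that the half-line Hamiltonian has discrete spectrum, this Jordan structure and these norming data.}

\pf Add a real constant to $V_0$ and to all $\lambda_n$, so that $0$ is neither a level $\lambda_n$ nor an eigenvalue of $H_{I_0}$. Then $(I_0,V_0,R_0)$ is a stage for small $R_0$. Apply Lemma 4 repeatedly with $R_{k+1}\ge2R_k$, and then apply Lemma 3. On the half-line the solution $s$ is the same at all stages, and each norming datum is preserved once it has been introduced. It passes to the limit because the resolvents converge. \eop

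\head{Corollary 1.} For smooth complex potentials on the half-line, the eigenvalues and norming data obey no constraint. They also give no information about the potential on any bounded interval.

\medskip
For real potentials these data determine $V$ uniquely \cite{Mar}.

We turn to PT-symmetry, $V(-x)=\overline{V(x)}$. The Jordan structure of a PT-symmetric Hamiltonian is invariant under complex conjugation. This is the only restriction.

\head{Theorem 2:} \underline{on PT-symmetric design.} {\it Let a Jordan structure be invariant under complex conjugation, and let $V_0\in C^\infty[-b,b]$ be PT-symmetric. Then the extension in part 1) of Theorem 1 can be chosen PT-symmetric.}

\pf We need a symmetric substitute for part 1) of Lemma 4; the rest of the proof of Theorem 1 is unchanged. Let $(I,V,R)$ be a PT-symmetric stage. The left layer will be the PT-image of the right one. Put $F^*(\lambda)=\overline{F(\bar\lambda)}$ and $\tilde y(x,\lambda)=\overline{y(-x,\bar\lambda)}$.

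\smallskip
{\it The equation for $f$.} Let $y_0,y_1$ be the solutions with $(A,B)=(0,1)$ and $(A,B)=(-1,0)$. For the boundary condition $A_y+fB_y=0$ and its PT-image we have $\psi_+=y_0+fy_1$ and $\psi_-=\tilde\psi_+$. Their Wronskian is
$$w_f=w_0+w_1f+w_1^*f^*+w_2ff^*,$$
where $w_0=W(\tilde y_0,y_0)=w_0^*$, $w_1=W(\tilde y_0,y_1)$ and $w_2=W(\tilde y_1,y_1)=w_2^*$. The equality $W(y_0,y_1)=1$ implies $w_1w_1^*=1+w_0w_2$. Hence
\begin{equation}\label{quad}
1+w_2w_f=(w_2f+w_1^*)(w_2f+w_1^*)^* .
\end{equation}
The function $w_2$ is not identically zero, since it is the characteristic function of a Robin problem on $I$. Also $w_1=w_1|_{\kappa=0}-\kappa w_0$, and $|w_1|=1$ at the real zeros of $w_0$. So for $\kappa$ outside a countable union of analytic arcs, $w_1$ has no real zeros. Fix such a $\kappa$, and then fix $\delta$ by Lemma 2.

\smallskip
{\it Choice of the Wronskian.} With a suitable sign $\sigma$, the function $g_0=\log(\sigma w_0/P_{R'})$ is holomorphic on $\D_R$ and satisfies $g_0^*=g_0$. On $[-R,R]$ we have $1+\sigma w_2P_{R'}e^{g_0}=|w_1|^2>0$. Extend $g_0$ to a continuous real function on $[-R',R']$, letting it fall so quickly that the left side stays positive.

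Apply the argument for (R) on the set $\D_R\cup[-R',R']$, with Mergelyan's theorem in place of Taylor sums, and symmetrize. This gives a real polynomial $g$ such that $w=\sigma P_{R'}e^g$ has two properties:

(a) on $\D_R$, the difference $w-w_0$ is arbitrarily small and is divisible by $\lambda w_1w_1^*$;

(b) $1+w_2w>0$ on $[-R',R']$.

\smallskip
{\it Factorization.} By (a), the function
$$\Gamma_1=w_1^*\Big(1+\frac{w_2(w-w_0)}{w_1w_1^*}\Big)^{1/2}$$
is holomorphic on $\D_R$ and satisfies $\Gamma_1\Gamma_1^*=1+w_2w$. The difference $\Gamma_1-w_1^*$ is small there and is divisible by $\lambda w_2$.

Let $S$ be a polynomial whose zeros are those of $w_1^*$ in $\D_R$, together with those of $1+w_2w$ in the upper half of $\D_{R'}\setminus\D_R$. By (b), the quotient $(1+w_2w)/(SS^*)$ has no zeros in $\D_{R'}$ and is positive on the real diameter. Let $\Gamma_0$ be the product of $S$ and the square root of this quotient. Then $\Gamma_0\Gamma_0^*=1+w_2w$ on $\D_{R'}$, and on $\D_R$ we have $\Gamma_1=\Gamma_0e^{i\theta_0}$ with $\theta_0^*=\theta_0$.

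Modulo $w_2$, both $\Gamma_0\Gamma_0^*$ and $w_1w_1^*$ equal $1$. So at the zeros of $w_2$ in $\D_{R'}\setminus\D_R$, the jets of $-i\log(w_1^*/\Gamma_0)$, taken to the order of the zero, can be chosen symmetric under conjugation. By (R) and symmetrization, there is a real polynomial $\theta$ which has these jets, agrees with $\theta_0$ modulo $\lambda w_2$ on $\D_R$, and is arbitrarily close to $\theta_0$ there. Put
$$f=(\Gamma_0e^{i\theta}-w_1^*)/w_2 .$$
This function is holomorphic on $\D_{R'}$ and vanishes at $0$. If the approximations are good enough, $|f|<\delta$ on $\D_R$. By (\ref{quad}), $w_f=w$.

Finally apply Lemma 1 with $Q=P_{R'}$ and attach the layer together with its PT-image. The new Wronskian $w_{\hat f}$ is divisible by $P_{R'}$ and is close to $w$. Rouch\'e's theorem shows that we have a stage of radius $R'$. \eop

\section{Jordan structures admitting a resolution of identity}

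\head{Definition 5.} A Jordan structure is {\it thick} if there is no entire function $F\not\equiv0$ which vanishes to order at least $p_n$ at every $\lambda_n$ and satisfies, for some constants $M$ and $\ell$,
\begin{equation}\label{PW}
|F(\lambda)|\le M(1+|\lambda|)^M e^{\ell|{\rm Im}\sqrt\lambda|}.
\end{equation}

This property is not affected by a shift of $\lambda$ or by removing finitely many levels.

\rem1 Let $k_j$ be the nonzero numbers $\pm\sqrt{\lambda_n}$, each repeated $p_n$ times. Thickness means that the exponential system with the frequencies $k_j$ is complete in $L^2$ on every bounded interval. By the Beurling--Malliavin theorem \cite{BM}, this holds exactly when either $\sum|{\rm Im}(1/k_j)|=\infty$, or this sum is finite and the real sequence $1/{\rm Re}(1/k_j)$ has infinite Beurling--Malliavin density. The proof below uses only Definition 5.

\head{Theorem 3:} \underline{on resolution of identity.} {\it A Jordan structure belongs to a Hamiltonian on $\R$ with a smooth complex potential, discrete spectrum and the resolution of identity (\ref{res}) if and only if it is thick. More precisely:

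1) if it is not thick, then for every Hamiltonian with this structure there is a nonzero $\varphi\in C_c^\infty(\R)$ with $\Pi_n\varphi=0$ for all $n$;

2) if it is thick, then the extension in part 1) of Theorem 1 can be chosen so that $\sum_{\lambda_n\in\Lambda_k}\Pi_n\varphi\to\varphi$ uniformly on compact sets, for every $\varphi\in C_c^\infty(\R)$.}

\pf 1) Let $F$ be as in Definition 5. By the Paley--Wiener--Schwartz theorem, $F(k^2)=\langle\Theta(t),\cos kt\rangle$ for a distribution $\Theta$ of compact support. For $\varphi_0\in C_c^\infty(\R)$, let $u(t,x)$ solve
$$u_{tt}+hu=0,\qquad u|_{t=0}=\varphi_0,\qquad u_t|_{t=0}=0 .$$
The solution is smooth and propagates with finite speed. Hence $\varphi(x)=\langle\Theta(t),u(t,x)\rangle$ belongs to $C_c^\infty(\R)$.

If $hy=\lambda y$, then $\int uy\,dx=\cos(\sqrt\lambda\,t)\int\varphi_0y\,dx$. Therefore
$$\int\varphi\,y\,dx=F(\lambda)\int\varphi_0\,y\,dx .$$
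Since $F\not\equiv0$, we can choose $\varphi_0$ so that $\varphi\ne0$. Now take $y=c$ and $y=s$, normalized at any fixed point, and differentiate in $\lambda$. We find that $\varphi$ annihilates $\partial_\lambda^ic$ and $\partial_\lambda^is$ at $\lambda_n$ for $i<p_n$. These functions span all solutions of $(h-\lambda_n)^{p_n}\psi=0$. Hence $\Pi_n\varphi=0$.

\smallskip
2) We follow the proof of Theorem 1 and make a special choice of the radii and the norming data. Let $(I,V,R)$ be the $k$-th stage. Regard $U(\lambda)=s(x,\lambda)s(x',\lambda)$ as an element of $C(I^2)$. For a principal part $\mu$ at $\lambda_n$ of order at most $p_n$, put
$$E_n[\mu]=-\Res_{\lambda=\lambda_n}\frac{\mu(\lambda)U(\lambda)}{\lambda}.$$
Let $\mathcal E\subset C(I^2)$ be the closed span of all $E_n[\mu]$ with $|\lambda_n|>R$. We claim that $\mathcal E$ contains $G_I(\cdot,\cdot;0)$, and also every $E_n[\mu]$ with $|\lambda_n|<R$.

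Let a complex measure $\omega$ on $I^2$ annihilate $\mathcal E$. The entire function $F(\lambda)=\int U(\lambda)\,d\omega$ satisfies (\ref{PW}). It vanishes to order at least $p_n$ at each $\lambda_n$ with $|\lambda_n|>R$. By thickness, $F\equiv0$. So $\omega$ annihilates all $E_n[\mu]$, and by (\ref{weyl})
$$\int G_I(x,x';\lambda)\,d\omega=\int s(x_<,\lambda)\,c(x_>,\lambda)\,d\omega .$$
The right side is entire of order at most $1/2$. The left side tends to zero along the imaginary axis. By the Phragm\'en--Lindel\"of principle in the left and right half-planes, both sides vanish identically. The claim now follows from the Hahn--Banach theorem.

Consequently we can choose an admissible radius $R'\ge2R$ and principal parts $\mu_n$ for $R<|\lambda_n|<R'$ so that, with the old $\mu_n$ retained,
\begin{equation}\label{approx}
\sup_{I^2}\Big|G_I(\cdot,\cdot;0)-\sum_{|\lambda_n|<R'}E_n[\mu_n]\Big|<2^{-k}.
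\end{equation}
After a small perturbation each new $\mu_n$ has order exactly $p_n$, so it is a norming datum. We apply Lemma 4 with these data and put $\Lambda_k=\{\lambda_n:|\lambda_n|<R'\}$.

The later steps preserve the principal parts on $I^2$. By Lemma 3, for $\lambda_n\in\Lambda_k$ the projector $\Pi_n$ of the final Hamiltonian therefore has the kernel $-\Res_{\lambda_n}\mu_nU$ on $I^2$.

Let $\varphi\in C_c^\infty$ be supported in the interior of $I$. The kernel $G_I(\cdot,\cdot;0)$ maps $h\varphi$ to $\varphi$. Since $\int s\,h\varphi=\lambda\int s\,\varphi$, the kernel $E_n[\mu_n]$ maps $h\varphi$ to the restriction of $\Pi_n\varphi$ to $I$. So (\ref{approx}) gives
$$\sup_{I}\Big|\varphi-\sum_{\lambda_n\in\Lambda_k}\Pi_n\varphi\Big|\le2^{-k}\|h\varphi\|_{L^1}.$$
The intervals exhaust $\R$, and the theorem follows. \eop

\head{Corollary 2.} A Jordan structure is thick if and only if it belongs to a Hamiltonian with discrete spectrum whose eigenfunctions and associated functions are complete in $L^2(I)$ for every bounded interval $I$. If it is not thick, no Hamiltonian with this structure has a biorthogonal system complete in $L^2(\R)$.

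\section{Examples}

\subsection{A single Jordan cell}
For every real $\lambda_0$ and every $p\ge1$, Theorem 2 gives a PT-symmetric Hamiltonian whose whole spectrum is one Jordan cell of size $p$ at $\lambda_0$. Its potential may coincide with $x^2$ on as long an interval as desired. By Theorem 3, no such Hamiltonian has a resolution of identity.

\subsection{Levels with and without a resolution of identity}
Let $\lambda_n=n^2$, $n\ge1$. If all $p_n\le p$, the function $(\sin\pi\sqrt\lambda/\sqrt\lambda)^p$ shows that the structure is not thick. If $p_n\to\infty$, it is thick, because by Jensen's formula a nonzero function satisfying (\ref{PW}) has $O(\sqrt r)$ zeros in $\D_r$. Thus the sizes of the cells can decide whether (\ref{res}) is possible for given levels. The same counting argument shows that the prime numbers, with $p_n=1$, form a thick structure.

The structure $\lambda_n=-n^2$, $p_n=1$, is also thick, since the points $k=in$ violate the Blaschke condition in the upper half-plane. So there is a Hamiltonian with a resolution of identity whose spectrum is real, simple and bounded above. No Hermitian Schr\"odinger operator has such a spectrum.

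\subsection{The spectral data of the oscillator}
The oscillator $V=x^2$ on the half-line has the levels $4n+3$, $n\ge0$, and positive norming constants $\alpha_n$. By Theorem 1, for every $b$ there is a smooth complex potential which vanishes on $[0,b]$ and has exactly the same levels and the same $\alpha_n$.

\section{Conclusions and perspectives}

For smooth complex potentials with discrete spectrum, the design problem has no obstruction. PT-symmetry requires only invariance under conjugation, and a resolution of identity requires only thickness.

The potentials constructed here oscillate strongly, and we give no bound on their growth. In general they cannot be softly non-Hermitian in the sense of \cite{ACS}, since a lower bound on ${\rm Re}\,V$ confines the spectrum to a half-plane. The description of Jordan structures within that class is a separate problem.

The expansion in Theorem 3 is summed by groups and converges locally. We have proved that thickness is necessary for completeness in $L^2(\R)$, but not that it is sufficient for this global property. Nor have we shown that the conclusions of Theorems 2 and 3 can always be achieved by one and the same potential.

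\end{document}
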